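# Subsampling under long memory: a Fisher information dichotomy and sharp block-length thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For strongly mixing data, subsampling works for every statistic that has a limit law and every block length $b\to\infty$ with $b=o(n)$. Under long memory, this was known only for certain Gaussian processes and their transforms. Betken and Wendler asked what happens for non-Gaussian linear processes. We show that the property holds if and only if the innovations have finite Fisher information. For fractionally integrated noise we also find exact thresholds when the information is infinite: $b=o(n/\log^2 n)$ for uniform or exponential innovations, and $b=o(n^{1/3})$ for innovations with an atom and a smooth component. For $\pm1$ innovations, $b=o(n^{1/4})$ is necessary. All results cover Politis's scalable subsampling.

## 1. Introduction

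### 1.1 The question

Let $(X_t)$ be strictly stationary. A *statistic* is a sequence of Borel functions $T_n$ such that $T_n(X_1,\dots,X_n)$ converges in law. Write $J$ for the limiting distribution function, and put $T_{b,t}=T_b(X_{t+1},\dots,X_{t+b})$.

A *design* is a block length $b=b_n\to\infty$ with $b/n\to0$, together with an integer step $1\le h=h_n=O(b)$. The subsampling distribution is
$$L_n(x)=\frac1q\sum_{j=0}^{q-1}1\{T_{b,jh}\le x\},\qquad q=\lfloor (n-b)/h\rfloor+1 .$$
The classical method takes $h=1$. The scalable method of Politis [14] takes $h\asymp b$.

Call a design **universally consistent** if, for every statistic, $L_n(x)\to J(x)$ in probability at all continuity points of $J$. When $T_n=\tau_n(\hat\theta_n-\theta)$ and $\tau_b/\tau_n\to0$, replacing $\theta$ by $\hat\theta_n$ in the blocks shifts $L_n$ by $o_P(1)$. Our conclusions therefore also hold for this feasible version.

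Universality is the main attraction of subsampling. It holds under strong mixing (Politis and Romano [15]), which is as far as [14] goes. Under long memory with parameter $d\in(0,1/2)$, the best previous results are of two kinds.

* **All statistics, Gaussian subordination.** Validity was proved for $b=o(n^{1-2d})$ by Bai, Taqqu and Zhang [3], and for $b=O(n^{1-d-\delta})$ by Betken and Wendler [4]. Bai and Taqqu [2] reached $b=o(n)$ for spectral densities of FARIMA type. These proofs reduce maximal correlation to linear correlation, a step specific to Gaussian vectors.
* **Restricted statistics.** Sample means were treated in [9, 12], and means of functions of a linear process, with $b\asymp n^r$, in [20]. See [11, 18, 19] for other restricted classes.

Betken and Wendler [4, end of §2 of the arXiv version] ask whether the method is consistent "for long range dependent linear processes and general statistics without the assumption of Gaussianity". They add that "this seems to be a very difficult problem". To my knowledge it has remained open.

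### 1.2 Results

Let
$$X_t=\sum_{j\ge0}a_j\varepsilon_{t-j},$$
where the $\varepsilon_t$ are i.i.d. with law $\nu$, mean $0$ and variance $1$. We assume the following.

**(LM)** The sequence $a_j$ is eventually positive and regularly varying of index $d-1$, with $0<d<1/2$. It satisfies $\sum_{j\ge m}|a_{j+1}-a_j|=O(a_m)$. The function $A(z)=\sum a_jz^j$ is bounded away from zero on $|z|<1$.

This covers every causal invertible FARIMA$(p,d,q)$ model. It also covers every positive convex sequence $a_j$ that is regularly varying of index $d-1$, since then $\operatorname{Re}A\ge a_0/2$.

The Fisher information is $I(\nu)=\int (p')^2/p$ if $\nu$ has an absolutely continuous density $p$, and $I(\nu)=\infty$ otherwise. By *coverage* we mean $P\{L_n^{-1}(\alpha/2)\le T_{n,0}\le L_n^{-1}(1-\alpha/2)\}$ for a fixed $\alpha\in(0,1)$.

**Theorem 1.** *Under (LM), every design is universally consistent if and only if $I(\nu)<\infty$. More precisely:*

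*(a) Suppose $I(\nu)<\infty$. For $b_0\le b\le n/2$, $h\le Hb$ and every Borel $f:\mathbb R^b\to[0,1]$,*
$$\operatorname{Var}\Big(\frac1q\sum_{j=0}^{q-1}f(X_{jh+1},\dots,X_{jh+b})\Big)\le C\,I(\nu)\,\frac{n\,a_n^2}{b\,a_b^2}. \tag{1}$$
*The constants $b_0$ and $C$ depend only on $(a_j)$ and $H$.*

*(b) Suppose $I(\nu)=\infty$. There are a statistic with limit $N(0,1)$ and block lengths $b_n\to\infty$, $b_n=o(n)$, such that for every step $h$, subsampling is inconsistent and the coverage tends to $0$.*

If $a_j\sim cj^{d-1}$, the bound (1) has order $(b/n)^{1-2d}$. It is also a variance bound for the scalable subagging estimator of [14], with any bounded base estimator. Its order is optimal. For Gaussian $\nu$, $h=b$ and $f=1\{\sum x_i\le0\}$, the first Hermite component alone has variance of this order.

When $I(\nu)=\infty$, which block lengths remain valid? We study this for FARIMA$(0,d,0)$, where $A(z)=(1-z)^{-d}$. Consider three conditions on $\nu$.

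* **(D)** $\nu$ dominates a positive multiple of Lebesgue measure on some interval.
* **(H)** $d_{TV}(\nu,\nu*\delta_y)\le C|y|^{\kappa'}$ for all $y$ and some $\kappa'\in(0,1]$.
* **(E)** $\nu$ is supported on $[x_0,\infty)$, and $\nu[x_0,x_0+y]\ge cy^\kappa$ for small $y>0$ and some $\kappa\in(0,2)$.

**Theorem 2.** *For FARIMA$(0,d,0)$, the following hold for universal consistency of a design.*

*(a) The condition $b\log^2b=o(n)$ is sufficient under (D) and (H). It is necessary under (E).*

*(b) The condition $b^3=o(n)$ is sufficient under (D). It is necessary if $\nu$ has an atom. In that case a single asymptotically normal statistic has coverage tending to $0$ for every $b=\lfloor n^\gamma\rfloor$ with $1/3<\gamma<1$.*

*(c) The condition $b^4=o(n)$ is necessary if $\nu$ is supported on a finite subset of a lattice.*

The thresholds do not depend on $d$:

| Innovations (standardized) | Universally consistent |
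|---|---|
| Gaussian, Laplace, Student | if and only if $b=o(n)$ |
| uniform, exponential, gamma with shape $<2$ | if and only if $b=o(n/\log^2n)$ |
| an atom together with (D), e.g. zero-inflated Gaussian | if and only if $b=o(n^{1/3})$ |
| $\pm1$ | only if $b=o(n^{1/4})$ |

In particular, the customary choice $b\approx\sqrt n$ can fail completely. I prove no sufficient condition for purely discrete laws, and do not claim that $1/4$ is sharp.

The counterexamples are worst-case statistics. The following elementary criterion shows that familiar statistics remain safe for any innovation law.

**Theorem 3.** *Let $(X_t)$ be any strictly stationary sequence, $T$ a statistic, and $x$ a continuity point of $J$. Put*
$$v(K,b)=\operatorname{Var}\Big(\frac1K\sum_{j=0}^{K-1}1\{T_{b,jb}\le x\}\Big).$$
*Then $L_n(x)\to J(x)$ in probability for every design in which $h$ divides $b$ if and only if $\lim_{K}\limsup_{b}v(K,b)=0$. This holds whenever $(T_{b,jb})_{j\ge0}$ converges in finite-dimensional distributions to an ergodic sequence.*

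For example, a functional limit theorem with a Brownian, fractional Brownian or Hermite limit suffices for the normalized sample mean, because these processes have ergodic increments. This extends [20, Theorem 2] from $b\asymp n^r$ to all $b\to\infty$ with $b=o(n)$.

### 1.3 Method

A block is equivalent to its own innovations plus a small shift caused by the past. Finite Fisher information prevents accurate estimation of this shift. Infinite information permits it, and the block can then be used to extrapolate far into the past. A statistic built this way takes nearly the same value on every block.

Absorbing the past into the innovations is an idea from the mixing theory of linear processes [8, 13]. The link between Fisher information and $\ell^2$ shifts is Shepp's [16]. The covariance argument uses martingale projections as in [17]. That discrete innovations can reveal the past goes back at least to [1]. We also use Chebyshev–Markov rational functions [6] and a kernel in the spirit of [7].

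## 2. What a block knows about the past

Throughout, $c$ and $C$ are positive constants that do not depend on $b$ or $n$. We write $\|\cdot\|$ for the Euclidean norm and $\mathcal F_t=\sigma(\varepsilon_u:u\le t)$.

Choose $j_0$ with $a_j>0$ for $j\ge j_0$, and put
$$a(x)=a_{\max(\lceil x\rceil,j_0)},\qquad \omega(x)=x\,a(x)^2 .$$
The function $\omega$ is regularly varying of index $2d-1\in(-1,0)$. We use Potter's bounds and Karamata's theorem [5, §1.5] freely.

Let $A_b$ be the lower triangular $b\times b$ matrix $(a_{t-u})$. It is invertible because $a_0\ne0$. The block is equivalent to $Y=A_b^{-1}(X_1,\dots,X_b)^\top$, and
$$Y_t=\varepsilon_t+m_t,\qquad m=\sum_{s\ge0}u_s\varepsilon_{-s},\qquad u_s=A_b^{-1}v_s,\qquad v_s=(a_{t+s})_{t=1}^b. \tag{2}$$
The vector $m$ is independent of $\varepsilon_1,\dots,\varepsilon_b$.

**Lemma 1.** *We have $\|u_s\|^2\le C/(s+1)$ for $s<b$, and $\|u_s\|^2\le Ca(s)^2/\omega(b)$ for $s\ge b$. Consequently $E\|m\|^2=O(\log b)$.*

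*Proof.* For $0<|\lambda|\le\pi$, write $x=1/|\lambda|$. Summation by parts and (LM) give
$$\Big|\sum_{j=k}^{l}a_je^{ij\lambda}\Big|\le Cx\,a(k),\qquad 0\le k\le l\le\infty. \tag{3}$$

Consider $A(e^{i\lambda})/(xa(x))$ as $\lambda\downarrow0$. By regular variation, the contribution of the terms $j\le Kx$ converges to $\int_0^Ky^{d-1}e^{iy}\,dy$. By (3), the remaining terms contribute $O(K^{d-1})$. The modulus therefore tends to $\Gamma(d)$. Together with (LM), this gives
$$|A(e^{i\lambda})|\ge c\,x\,a(x),\qquad 0<|\lambda|\le\pi. \tag{4}$$

Put $V(z)=\sum_{t=1}^ba_{t+s}z^t$. The entries of $u_s$ are the coefficients of $z,\dots,z^b$ in $V/A$. Since $1/A$ is bounded and analytic in the disc, Parseval's identity gives
$$\|u_s\|^2\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|V(e^{i\lambda})|^2}{|A(e^{i\lambda})|^2}\,d\lambda .$$

Let $r=\min(s+1,b)$. By (3) and (4), the range $|\lambda|\ge1/r$ contributes at most
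$$Ca(s)^2\int_{1/\pi}^r(xa(x))^{-2}\,dx\le Ca(s)^2/\omega(r).$$
This is of the required order in both cases.

Now let $|\lambda|<1/r$. If $s<b$, then $|V|\le\sum_{j\le x}|a_j|+Cxa(x)\le C|A|$, so this range contributes $O(1/r)$. If $s\ge b$, then $|V|\le Cba(s)$ and $|A|\ge cba(b)$, so it contributes $O(a(s)^2/\omega(b))$.

Summing over $s$ gives the last assertion. ∎

## 3. Finite information: proof of Theorem 1(a)

Write $I=I(\nu)$. The Cramér–Rao inequality gives $I\ge1$. For every $k$ and $y\in\mathbb R^k$,
$$d_{TV}(\nu^{\otimes k},\nu^{\otimes k}*\delta_y)\le\tfrac12\sqrt I\,\|y\|. \tag{5}$$
To see this, note that $\|\sqrt p(\cdot-y_i)-\sqrt p\|_{2}\le|y_i|\,\|(\sqrt p)'\|_2=|y_i|\sqrt I/2$. Squared Hellinger distance is subadditive over products, and Hellinger distance dominates total variation.

Let $F_l=f(X_{l+1},\dots,X_{l+b})$. Decompose $F_l-EF_l=F_l'+F_l''$, where
$$F_l'=F_l-E[F_l\mid\mathcal F_{l-b}],\qquad F_l''=E[F_l\mid\mathcal F_{l-b}]-EF_l .$$

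The $F_l'$ are bounded by $1$ and are orthogonal at lags of $2b$ or more. Since $qh\ge n/2$, their average over the $q$ blocks has variance at most $(4b+h)/(qh)\le Cb/n$.

For the other part, write $F_0''=\sum_{s\ge b}D_s$, where
$$D_s=E[F_0\mid\mathcal F_{-s}]-E[F_0\mid\mathcal F_{-s-1}].$$
By (2) and (5), $E[F_0\mid\mathcal F_0]$ is a $(\sqrt I/2)$-Lipschitz function of $m$. Hence $E[F_0\mid\mathcal F_{-s}]$ is $(\sqrt I\|u_s\|/2)$-Lipschitz in $\varepsilon_{-s}$. It follows that $\|D_s\|_2\le\sqrt I\|u_s\|/2$.

Orthogonality of martingale differences and Lemma 1 give, for $l\ge0$,
$$|\operatorname{Cov}(F_0'',F_l'')|\le\sum_{s\ge b}\|D_s\|_2\|D_{s+l}\|_2\le\frac{CI}{\omega(b)}\sum_{s\ge b}a(s)a(s+l)\le CI\,\frac{\omega(b+l)}{\omega(b)}.$$
For the last inequality, split the sum at $s=b+l$. Use $a(s+l)\le Ca(b+l)$ below that point and $a(s+l)\le Ca(s)$ above it.

Since $h\le Hb$,
$$\frac1q\sum_{j<q}\omega(b+jh)\le\frac C{qh}\int_b^{b+qh}\omega(x)\,dx\le C\omega(n).$$
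Also $b/n\le C\omega(n)/\omega(b)$. Combining the two parts proves (1).

By Potter's bounds, $\omega(n)/\omega(b)\to0$ for every design. Now take $f=1\{T_b\le x\}$. Then $EL_n(x)\to J(x)$ and $\operatorname{Var}L_n(x)\to0$, which proves universal consistency. ∎

## 4. Infinite information

All our counterexamples use the following lemma.

**Lemma 2.** *Suppose that*
$$T_{b,0}=\sum_{s\ge0}g_b(s)\varepsilon_{-s}+o_P(1),\qquad \|g_b\|=1,\qquad \sup_s|g_b(s)|\to0 .$$
*Then $T$ is a statistic with limit $N(0,1)$. For a given design, put*
$$r_b(l)=\sum_sg_b(s)g_b(s+l),\qquad \rho_n=\min_{0\le l\le n}r_{b_n}(l).$$

*(i) If $\limsup\rho_n>0$, then $L_n(0)$ does not converge in probability to $1/2$.*

*(ii) If $\rho_n\to1$ and $\langle g_{b_n},g_n\rangle\to0$, then the coverage tends to $0$.*

*Proof.* By Lindeberg's theorem, such sums are jointly asymptotically normal along any subsequence on which their covariances converge. Therefore, uniformly in $t$ and $l$,
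$$P(T_{b,t}\le0,\ T_{b,t+l}\le0)=\frac14+\frac{\arcsin r_b(l)}{2\pi}+o(1).$$
In case (i) this gives $\limsup EL_n(0)^2>1/4$, which proves the claim.

In case (ii), $T_{b,t}-T_{b,0}\to0$ in probability, uniformly over $0\le t\le n$. So for each $\delta>0$, the expected fraction of blocks with $|T_{b,jh}-T_{b,0}|>\delta$ tends to $0$. Both subsampling quantiles thus equal $T_{b,0}+o_P(1)$. However, $T_{n,0}-T_{b,0}$ converges in law to $N(0,2)$. ∎

### Proof of Theorem 1(b)

Put $Z_M=M^{-1/2}\sum_{s=0}^{M-1}\varepsilon_{-s}$. We first show that for every integer $K\ge1$ and every $\delta>0$ there are functions $S_b$ of the block such that
$$\limsup_{b\to\infty}E|S_b-Z_{Kb}|\le2\delta. \tag{6}$$

**Step 1: a dense family.** For continuous $\gamma$ supported in $[1/2,1]$, let
$$G_\gamma(x)=\int\gamma(y)(x+y)^{d-1}\,dy .$$
These functions are dense in $L^2(0,\infty)$.

Indeed, suppose $\psi$ is orthogonal to all of them. Then $\int_0^\infty\psi(x)(x+y)^{d-1}dx$ vanishes for $y\in[1/2,1]$, and by analyticity for all $y>0$. Up to a constant factor, this integral is the Laplace transform of
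$$u\mapsto u^{-d}\int_0^\infty e^{-ux}\psi(x)\,dx.$$
Applying uniqueness of Laplace transforms twice gives $\psi=0$.

Choose $\gamma$ with $\|G_\gamma-K^{-1/2}1_{[0,K)}\|_2\le\delta$.

**Step 2: a linear functional of the shift.** Put
$$c_t=\frac{\gamma(t/b)}{b^{3/2}a(b)},\qquad w=A_b^\top c .$$
Since $\sum_{j<b}|a_j|\le Cba(b)$, we have $|w_t|\le C_\gamma b^{-1/2}$. By (2), $w\cdot m=\sum_s(c\cdot v_s)\varepsilon_{-s}$.

By regular variation, $\sqrt b\;c\cdot v_{\lfloor bx\rfloor}\to G_\gamma(x)$ for each $x$. These functions are dominated by $C(1+x)^{d'-1}$ for any fixed $d'\in(d,1/2)$, so they also converge in $L^2(0,\infty)$. Hence
$$\limsup_b\|w\cdot m-Z_{Kb}\|_2\le\delta .$$

**Step 3: estimating this functional.** We use Huber's variational formula [10, §4.4], which holds for every law $\nu$:
$$I(\nu)=\sup\Big\{\frac{(E\phi'(\varepsilon_0))^2}{E\phi(\varepsilon_0)^2}:\ \phi\in C^1_c,\ E\phi(\varepsilon_0)^2>0\Big\}.$$
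Fix $\eta>0$. Since $I(\nu)=\infty$, after mollifying, scaling and centering we obtain a bounded $\phi$ with two bounded derivatives such that
$$E\phi(\varepsilon_0)=0,\qquad E\phi'(\varepsilon_0)=1,\qquad E\phi(\varepsilon_0)^2\le\eta^2 .$$
For every real $y$ we then have
$$|E\phi(\varepsilon_0+y)-y|\le C_\phi y^2,\qquad \operatorname{Var}\phi(\varepsilon_0+y)\le2\eta^2+C_\phi y^2.$$

Set $S_b=\sum_tw_t\phi(Y_t)$. Given $\mathcal F_0$, the summands are independent. Therefore
$$E|S_b-w\cdot m|\le C_\gamma b^{-1/2}\Big(C_\phi E\|m\|^2+\big(2b\eta^2+C_\phi E\|m\|^2\big)^{1/2}\Big).$$
By Lemma 1, the right side tends to $\sqrt2\,C_\gamma\eta$. Taking $\eta$ small proves (6).

**Step 4: diagonalization.** By (6), there are nondecreasing integers $K_b\to\infty$ with $K_b\le b$, and functions $T_b$, such that $E|T_{b,0}-Z_{K_bb}|\to0$. Take
$$b_n=\Big\lceil n\big/\sqrt{K_{\lceil\sqrt n\rceil}}\Big\rceil .$$
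Then $b_n=o(n)$ and eventually $b_n\ge\lceil\sqrt n\rceil$. It follows that $n/(K_{b_n}b_n)\to0$.

In the notation of Lemma 2, for large $n$,
$$\rho_n=1-\frac n{K_{b_n}b_n}\to1,\qquad 0\le\langle g_{b_n},g_n\rangle\le\sqrt{b_n/n}\to0 .$$
Both parts of that lemma apply. ∎

## 5. Theorem 2: necessity

### 5.1 Three tools

**The shift is a Cauchy transform.** Let $(1-z)^d=\sum\pi_jz^j$. Then
$$(j+1)\pi_{j+1}=(j-d)\pi_j,\qquad (j+1)a_{j+1}=(j+d)a_j.$$
Fix $N=t+s$ and put $P_j=-j\pi_j(N-j+d)a_{N-j}/(dN)$. The two recursions give $P_{j+1}-P_j=\pi_ja_{N-j}$ for $0\le j<N$. Summing over $j<t$,
$$u_s(t)=\sum_{j<t}\pi_ja_{t+s-j}=\frac{\alpha_t\beta_s}{t+s}, \tag{7}$$
where $\alpha_t=-t\pi_t/d\asymp t^{-d}$ and $\beta_s=(s+d)a_s\asymp(s+1)^d$. Thus
$$Y_t=\varepsilon_t+\alpha_t\,\xi(t),\qquad \xi(z)=\sum_{s\ge0}\frac{\beta_s\varepsilon_{-s}}{z+s}.$$

This series converges almost surely in the Hardy space $H^2$ of the disc $|z-b|<3b/4$. On the boundary circle, $E|\xi(z)|^2\le Cb^{2d-1}$. Cauchy's formula then gives
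$$\sup_{D}|\xi|=O_P(b^{d-1/2}),\qquad D=\{z:|z-b|<b/2\}. \tag{8}$$

**Interpolation.**

**Lemma 3.** *Let $Q$ be a real interval of length $\ell$, and let $0<p\le1$. Let $f$ be analytic and bounded by $G$ in the open $3\ell$-neighbourhood of $Q$, and real on the real axis. Suppose $|f|\le\eta$ at $p\ell$ or more integers of $Q$. Then, for every integer $1\le j\le p\ell$,*
$$\sup_Q|f|\le(4e/p)^j\eta+3^{-j}G .$$

*Proof.* Choose $j$ of these integers with gaps at least $\Delta=\lfloor p\ell/j\rfloor\ge p\ell/(2j)$. On $Q$, the Lagrange interpolant at these nodes is bounded by
$$\eta\sum_{i=0}^{j-1}\frac{(\ell/\Delta)^{j-1}}{i!\,(j-1-i)!}\le\eta\,\frac{(4j/p)^{j-1}}{(j-1)!}\le(4e/p)^j\eta .$$
The interpolation error is at most $\ell^j\sup_Q|f^{(j)}|/j!$. By Cauchy's estimate this is at most $3^{-j}G$. ∎

**Chebyshev–Markov functions.** For distinct $\tau_1,\dots,\tau_k>0$, define
$$B(s)=\frac{\prod_j(\sqrt{\tau_j}+i\sqrt s)^2+\prod_j(\sqrt{\tau_j}-i\sqrt s)^2}{2\prod_j(\tau_j+s)}.$$
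This is a rational function of $s$. It is bounded at infinity and has simple poles at the points $-\tau_j$.

For $s\ge0$, we have $B(s)=\cos\big(2\sum_j\arctan\sqrt{s/\tau_j}\big)$. In particular $|B|\le1$ there, and
$$1-B(s)\sim2s\Big(\sum_j\tau_j^{-1/2}\Big)^2\qquad(s\to0). \tag{9}$$
For $M>\max_j\tau_j$, substitution gives
$$|B(-M)|=\cosh\Big(\sum_j\log\frac{\sqrt M+\sqrt{\tau_j}}{\sqrt M-\sqrt{\tau_j}}\Big)\ge\cosh\Big(2\sum_j\sqrt{\tau_j/M}\Big).$$

Define
$$R_M(s)=\frac{1-B(s)/B(-M)}{s+M}=\sum_j\frac{r_j}{s+\tau_j}. \tag{10}$$
The partial fraction expansion holds because the singularity at $-M$ is removable. If $\sum_j\sqrt{\tau_j/M}\ge c$, then $R_M(s)\asymp1/(s+M)$ uniformly in $s\ge0$. If this sum tends to infinity, then $(s+M)R_M(s)\to1$ uniformly in $s\ge0$.

### 5.2 Accurate estimation implies failure

For the rest of §5, let $Q=[7b/8,b]$.

**Lemma 4.** *Let $k_b\to\infty$ with $k_b\le b$. Suppose there are Borel functions $\hat\xi_t$ of the block such that*
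$$\max_{t\in Q\cap\mathbb Z}|\hat\xi_t-\xi(t)|=O_P\big(b^{d-1/2}e^{-ck_b}\big). \tag{11}$$
*Then universal consistency requires $bk_b^2=o(n)$.*

*Proof.* Let $2b\le M=O(bk_b^2)$. For a small constant $\delta\le1/8$, put
$$k=\lfloor\delta k_b\rfloor,\qquad \Delta=\lfloor b/(8k)\rfloor\ge b/(16k),\qquad \tau_j=b-(j-1)\Delta\in Q\quad(1\le j\le k).$$
The residue of $B$ at $-\tau_j$ has modulus
$$\frac{\prod_l(\sqrt{\tau_l}+\sqrt{\tau_j})^2}{2\prod_{l\ne j}|\tau_l-\tau_j|}\le\frac{(4b)^k}{\Delta^{k-1}(j-1)!\,(k-j)!}.$$
Since $M-\tau_j\ge b$ and $|B(-M)|\ge1$, the coefficients in (10) satisfy $\sum_j|r_j|\le4(128e)^k$.

We have $\sum_j\sqrt{\tau_j/M}\ge c$. Hence $\sigma^2:=\sum_s\beta_s^2R_M(s)^2\asymp M^{2d-1}$. Define
$$T_b=\sigma^{-1}\sum_jr_j\hat\xi_{\tau_j},\qquad g_b(s)=\sigma^{-1}\beta_sR_M(s). \tag{12}$$
By (10) and (11),
$$T_{b,0}-\sum_sg_b(s)\varepsilon_{-s}=O_P\big(k_b\,(128e)^{\delta k_b}e^{-ck_b}\big),$$
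which is $o_P(1)$ when $\delta$ is small.

Moreover, $0\le g_b\le CM^{-1/2}$ everywhere, and $g_b\ge cM^{-1/2}$ on $[M,3M]$. Therefore $r_b(l)\ge c$ for all $l\le M$.

If $bk_b^2$ is not $o(n)$, take $M=Kbk_b^2$ with the constant $K$ so large that $n\le M$ infinitely often. Lemma 2(i) then applies. ∎

### 5.3 Condition (E)

Choose $\vartheta\in(\kappa/2,1)$ and $\delta>0$ with $\kappa(1/2+\delta)<\vartheta$. Put
$$\hat\xi_t=\min_{t-b^\vartheta<u\le t}\frac{Y_u-x_0}{\alpha_u}=\min_{t-b^\vartheta<u\le t}\Big(\xi(u)+\frac{\varepsilon_u-x_0}{\alpha_u}\Big).$$

All the terms $\varepsilon_u-x_0$ are nonnegative. By (E) and a union bound, with probability tending to one each window contains an index $u$ with $\varepsilon_u-x_0\le b^{-1/2-\delta}$. By (8) and Cauchy's estimate, the oscillation of $\xi$ on a window is $O_P(b^{d-3/2+\vartheta})$, uniformly over the windows.

Thus (11) holds with $k_b=\log b$. This proves necessity in (a).

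### 5.4 An atom

Let $\nu\{x_0\}=p>0$ and $\ell=b/8$. Call a function $\zeta$ *admissible* if:

* it is analytic on $D$, real on the real axis, and bounded by $b^{d-1/4}$; and
* $Y_t-\alpha_t\zeta(t)=x_0$ for at least $3p\ell/4$ integers $t\in Q$.

Let $\hat\xi_t$ be the largest value of $\zeta(t)$ over admissible $\zeta$, or $0$ if there is none. By Montel's theorem the maximum exists, and the set of $Y$ admitting a $\zeta$ with $\zeta(t)\ge y$ is closed. So $\hat\xi_t$ is Borel.

By (8) and the law of large numbers, $\xi$ is admissible with probability tending to one. On that event, take any admissible $\zeta$. At each of its matched indices,
$$|\varepsilon_t-x_0|=\alpha_t|\zeta(t)-\xi(t)|\le Cb^{-1/4}.$$
Only $o_P(b)$ indices $t\le b$ satisfy $0<|\varepsilon_t-x_0|\le Cb^{-1/4}$. Hence, with probability tending to one, every admissible $\zeta$ equals $\xi$ at $p\ell/2$ or more integers of $Q$. Lemma 3 with $\eta=0$ gives
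$$\sup_Q|\zeta-\xi|\le2b^{d-1/4}\,3^{-\lfloor p\ell/2\rfloor}.$$
So (11) holds with $k_b=b$. This proves necessity in (b).

For the coverage statement, use (12) with $M=M_b=b^3/\log b$. Now $\sum_j\sqrt{\tau_j/M}\to\infty$, so $\sqrt M\,g_b(\lfloor Mx\rfloor)$ converges in $L^2(0,\infty)$ to a multiple of $x^d/(1+x)$.

If $b=\lfloor n^\gamma\rfloor$ with $1/3<\gamma<1$, then $n/M_b\to0$ and $M_b/M_n\to0$. The first limit gives $\rho_n\to1$, by continuity of translation in $L^2$. The second gives $\langle g_b,g_n\rangle\to0$. Lemma 2(ii) applies.

### 5.5 Finite lattice support

By (8), $\max_{t\in Q}|\alpha_t\xi(t)|\to0$ in probability. So, with probability tending to one, rounding $Y_t$ to the lattice recovers $\varepsilon_t$ for every integer $t\in Q$. It then recovers each $\xi(t)$ exactly. We work on this event and decode the past one innovation at a time.

Suppose $\varepsilon_{-s}$ is known for $0\le s<N$. Subtracting these terms from $\xi(t)$, we can compute
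$$\sum_{s\ge0}\beta_{N+s}R(s)\,\varepsilon_{-N-s}\quad\text{for every }R\in\operatorname{span}\Big\{\frac1{s+N+t}:t\in Q\cap\mathbb Z\Big\}. \tag{13}$$

Split the numbers $N+t$, $t\in Q\cap\mathbb Z$, into two sets of nearly equal size. Let $B_1$ and $B_2$ be their Chebyshev–Markov functions. Then
$$R(s)=\frac{(1-B_1(s))(1-B_2(s))}{s^2}$$
belongs to the span in (13). It satisfies $0\le R(s)\le4/s^2$ for $s>0$. By (9), $R(0)\ge cb^4/(N+b)^2$.

The innovations are bounded, and $\beta_{N+s}\le C(1+s)^d\beta_N$. Dividing (13) by $\beta_NR(0)$ therefore gives
$$\varepsilon_{-N}+O\big((N+b)^2/b^4\big).$$
For a small constant $c_0$ and large $b$, rounding recovers $\varepsilon_{-N}$ whenever $N\le c_0b^2$. By induction, (13) is available for $N=\lfloor c_0b^2\rfloor$.

Now apply (10) with the numbers $N+t$ as the $\tau_j$, and with $M=Kb^4$. Again $\sum_j\sqrt{\tau_j/M}\ge c$. Normalizing (13) with $R=R_M$ yields a statistic as in Lemma 2, with $0\le g_b\le CM^{-1/2}$ and $g_b\ge cM^{-1/2}$ on $[M,3M]$.

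If $b^4$ is not $o(n)$, choose $K$ so that $n\le M$ infinitely often. Lemma 2(i) proves (c). ∎

## 6. Theorem 2: sufficiency

Under (D), a positive fraction of the innovations can be regarded as drawn from a smooth law. We will absorb the remote past into those innovations. This requires an extrapolation inequality.

**Lemma 5.** *Fix $p\in(0,1]$ and $\Lambda>0$. There are constants $C_0,C_1\ge2$ and $C$ such that the following holds for all large $b$ and all $2\le k\le b$.*

*Put $U=C_0b$ and $M=Uk^2$. Let $S\subset[U,C_1M]$ be a set of integers that is **thick**: each subinterval of length $\ell\ge\Lambda\log b$ contains at least $p\ell$ points of $S$. Let $R$ be a real rational function that vanishes at infinity and has at most $k$ poles, counted with multiplicity, all in $[-b,0]$. Then*
$$\sup_{s\ge M}|sR(s)|^2\le CM^{1-2d}\sum_{r\in S}r^{2d}R(r)^2. \tag{14}$$

*Proof.* We use the following Bernstein–Walsh inequality. Let $f$ be rational with real poles $z_j<V$, listed with multiplicity, and suppose $|f|\le1$ on $[V,\infty)$. Put $\zeta=\sqrt{V-z}$ with $\operatorname{Re}\zeta\ge0$, and $y_j=\sqrt{V-z_j}$. Then
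$$|f(z)|\le\prod_j\Big|\frac{\zeta+y_j}{\zeta-y_j}\Big|. \tag{15}$$
This is the maximum principle for $f(V-\zeta^2)\prod_j(\zeta-y_j)/(\zeta+y_j)$ in the right half-plane.

Assume $R\neq0$, put
$$f(s)=R(s)\,\frac{s^2}{s+M}\Big(\frac{s-U}{s+U}\Big)^k,$$
and normalize so that $\sup_{[U,\infty)}|f|=1$. For $s\ge M$,
$$|sR(s)|\le2\Big(\frac{k^2+1}{k^2-1}\Big)^k\le C.$$
It therefore suffices to show that the sum in (14) is at least $cM^{2d-1}$.

When (15) is applied to this $f$ with $V=U$, each $y_j\le\sqrt{2M}$, and
$$\sum_jy_j\le2k\sqrt{2U}+\sqrt{2M}\le5\sqrt M. \tag{16}$$

**Step 1: locating a large value of $f$.** Apply (15) to a multiple of $R$, with $V=3U$. For $s\in[U,3U]$, each factor is at most $(\sqrt3+\sqrt2)/(\sqrt3-\sqrt2)<10$. So $|R(s)|\le10^k\sup_{[3U,\infty)}|R|$.

The ratio $(s-U)/(s+U)$ is at most $1/40$ on $[U,1.05U]$, and at least $1/2$ on $[3U,\infty)$. The factor $s^2/(s+M)$ is increasing. Hence
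$$|f|\le(10\cdot2/40)^k\le1/4\quad\text{on }[U,1.05U].$$

By (15) and (16), $|f|\le5$ on $|z|\ge101M$. Schwarz's lemma at infinity gives $|f(s)-f(\infty)|\le1010M/s$ for $s\ge101M$. So for an absolute constant $C_1$, the oscillation of $f$ on $[C_1M/2,\infty)$ is below $1/8$. Consequently there is a point
$$s_0\in[1.05U,\;C_1M/2]\quad\text{with}\quad|f(s_0)|\ge3/4 .$$

**Step 2: growth near $s_0$.** Let $\operatorname{Re}z>U$ and write $\sqrt{U-z}=x+iy$ with $x\ge0$. Then $y^2\ge\operatorname{Re}z-U$ and $2x|y|=|\operatorname{Im}z|$. The logarithm of the $j$th factor in (15) is at most $2xy_j/y^2$. By (16),
$$\log|f(z)|\le\frac{5\sqrt M\,|\operatorname{Im}z|}{(\operatorname{Re}z-U)^{3/2}}.$$

Put $\varrho=s_0^{3/2}/\sqrt M$, and note that $C_0\le U/k\le\varrho\le\sqrt{C_1}\,s_0$. If $|z-s_0|\le s_0/50$, then $\operatorname{Re}z-U\ge s_0/40$. In this disc we therefore have
$$\log|f(z)|\le C_2|\operatorname{Im}z|/\varrho, \tag{17}$$
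with an absolute constant $C_2$.

**Step 3: $f$ is not too small on $S$.** Put
$$c_1=\frac1{200\sqrt{C_1}},\qquad \ell=\max(c_1\varrho,\ \Lambda\log b),\qquad Q=[s_0,s_0+\ell].$$
For large $b$ we have $4\ell\le s_0/50$. Thus $Q\subset[U,C_1M]$. By (17), $|f|\le G:=\exp(3C_2\ell/\varrho)$ in the $3\ell$-neighbourhood of $Q$.

Let $\eta$ be a median of $|f|$ on $S\cap Q$, and let $j=\lceil3C_2\ell/\varrho\rceil+2$. Since $\varrho\ge C_0$, we have $j\le p\ell/2$ when $C_0$ and $b$ are large. Lemma 3, with $p/2$ in place of $p$, gives $3/4\le(8e/p)^j\eta+1/9$. Hence
$$\eta\ge\tfrac12(8e/p)^{-j}.$$

At least $p\ell/2$ points of $S\cap Q$ have $|f|\ge\eta$. Also $|R(r)|\ge|f(r)|M/r^2$. Therefore
$$\sum_{r\in S}r^{2d}R(r)^2\ge c\,\eta^2\varrho\,M^2s_0^{2d-4}=c\,M^{2d-1}\,\eta^2\,(M/s_0)^{5/2-2d}.$$

It remains to bound $\eta^2(M/s_0)^{5/2-2d}$ below by a constant.

* If $\ell=c_1\varrho$, then $j$ is bounded and $M/s_0\ge1/C_1$, which suffices.
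* Otherwise $\ell=\Lambda\log b$, and $j\le3C_2\Lambda(\log b)/C_0+3$. For large $C_0$ this gives $\eta^2\ge cb^{-1/2}$. In this case also $(M/s_0)^{3/2}=M/\varrho\ge cb/\log b$. Since $5/2-2d>3/2$, the bound follows. ∎

### Proof of sufficiency in (a) and (b)

By (D), we can write $\nu=2p\,\nu_0+(1-2p)\nu_1$, where $0<p<1/2$ and $I(\nu_0)<\infty$. Generate the innovations from this mixture using independent labels.

For (b), take $k=b$. For (a), take $k=\lceil K\log b\rceil$ with a large constant $K$. In each case the hypothesis says that $M=C_0bk^2=o(n)$. Put $N=\lceil\sqrt{Mn}\rceil$, so that $M/N\to0$ and $N/n\to0$.

Let $S$ be the set of integers $r\in[U,C_1M]$ for which $\varepsilon_{-r}$ was drawn from $\nu_0$. For large $n$ it is independent of $\mathcal F_{-N}$. Hoeffding's inequality and a union bound over at most $b^8$ integer intervals show that $S$ is thick with probability tending to one, for a suitable $\Lambda=\Lambda(p)$.

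**Step 1: representing a remote innovation.** Fix a thick $S$. Let $\mathcal V$ be the span of $\{1/(s+t):1\le t\le b\}$ for (b), and of $\{s^{-1},\dots,s^{-k}\}$ for (a).

By Lemma 5 and the Riesz representation theorem, for each $s\ge N$ there is $\psi_s\in\mathbb R^S$ such that
$$\beta_sR(s)=\sum_{r\in S}\psi_s(r)\beta_rR(r)\quad(R\in\mathcal V),\qquad \|\psi_s\|\le CM^{1/2-d}s^{d-1}.$$
Put $e_s=u_s-\sum_{r\in S}\psi_s(r)u_r$.

For (b), formula (7) gives $e_s=0$. For (a), if $r\ge U\ge2b$ and $t\le b$, then
$$\Big|\frac1{r+t}-\sum_{i<k}\frac{(-t)^i}{r^{i+1}}\Big|\le\frac{2^{-k}}r .$$
Hence, by (7) and the Cauchy–Schwarz inequality,
$$|e_s(t)|\le C2^{-k}\big(s^{d-1}+\|\psi_s\|U^{d-1/2}\big)\le Ck2^{-k}s^{d-1}.$$

Put $\Psi=\sum_{s\ge N}\psi_s\varepsilon_{-s}$ and $W=\sum_{s\ge N}e_s\varepsilon_{-s}$. The contribution of the remote past to $Y$ is
$$m^*=\sum_{s\ge N}u_s\varepsilon_{-s}=\sum_{r\in S}\Psi(r)u_r+W.$$
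We have $E[\|\Psi\|^2\mid S]\le C(M/N)^{1-2d}$. For (a), $E[W_t^2\mid S]\le Ck^24^{-k}$. For (b), $W=0$.

**Step 2: removing the remote past.** Let $f:\mathbb R^b\to[0,1]$ be Borel. Put $F=f(Y)$ and $F^\circ=f(Y-m^*)$. Then $F^\circ$ is independent of $\mathcal F_{-N}$.

Let $\mathcal G$ be generated by $S$ and by the $\varepsilon_{-s}$ with $s\ge0$, $s\notin S$. It contains $\mathcal F_{-N}$. Given $\mathcal G$, the variables $(\varepsilon_{-r})_{r\in S}$ are i.i.d. with law $\nu_0$. They are independent of $\varepsilon_1,\dots,\varepsilon_b$, which are i.i.d. with law $\nu$.

Shifting the first group by $\Psi$ and the second by $W$ turns $Y-m^*$ into $Y$. So, for thick $S$, inequality (5) for $\nu_0$ and condition (H) give
$$|E[F-F^\circ\mid\mathcal G]|\le\tfrac12\sqrt{I(\nu_0)}\,\|\Psi\|+C\sum_{t\le b}|W_t|^{\kappa'}.$$
For (b) the last sum is absent, so (H) is not needed. For (a) its expectation is at most $Cb(k2^{-k})^{\kappa'}$, which tends to $0$ when $K$ is large.

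Consequently, uniformly over $f$ and over $\mathcal F_{-N}$-measurable $F'$ with values in $[0,1]$,
$$|\operatorname{Cov}(F,F')|=|\operatorname{Cov}(F-F^\circ,F')|\le E\big|E[F-F^\circ\mid\mathcal G]\big|\to0 .$$

**Step 3: conclusion.** Blocks at lag at least $N+b$ thus have uniformly vanishing covariances. The remaining pairs form a fraction $O((N+b+h)/n)\to0$ of all pairs. Hence $\operatorname{Var}L_n(x)\to0$ for every statistic, while $EL_n(x)\to J(x)$. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

Stationarity gives $EL_n(x)\to J(x)$. Since $L_n(x)$ is bounded, consistency is equivalent to $\operatorname{Var}L_n(x)\to0$.

*Sufficiency.* The starting points $jh$ fall into $b/h$ residue classes modulo $b$. Split each class into runs of $K$ adjacent blocks. Fewer than $Kb/h$ blocks are left over. Minkowski's inequality gives
$$\sqrt{\operatorname{Var}L_n(x)}\le\sqrt{v(K,b)}+\frac{Kb}{n-b}.$$
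Let $n\to\infty$ and then $K\to\infty$.

*Necessity.* If the condition fails, there are $c>0$ and sequences $K_i,b_i\to\infty$ such that $v(K_i,b_i)\ge c$ and $n_i=K_ib_i$ is strictly increasing. Take $h=b=b_i$ when $n=n_i$, and $h=b=\lfloor\sqrt n\rfloor$ otherwise. Then $\operatorname{Var}L_{n_i}(x)\ge c$.

*Ergodic limits.* Suppose $(T_{b,jb})_j$ converges to an ergodic sequence $(Z_j)$. Since $x$ is a continuity point of $J$,
$$\lim_bv(K,b)=\operatorname{Var}\Big(\frac1K\sum_{j<K}1\{Z_j\le x\}\Big).$$
This tends to $0$ by the mean ergodic theorem. ∎
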